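# The Vacua of the Untruncated Marinari-Parisi Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of the Marinari-Parisi supermatrix model with cubic superpotential, keeping all fermion numbers and all $U(N)$ representations. For every $N$ and every coupling there are exactly $2^N$ of them, and only two lie in the usual eigenvalue truncation. All have the free fermion energy of the bosonic sector. They carry an integer label $\alpha=0,\dots,N$, which at weak coupling counts the eigenvalues on top of the superpotential barrier. The supercharge raises $\alpha$ by one, with an amplitude of the same size in every doublet.

## 1. Introduction

Eigenvalue tunneling is one of the few nonperturbative string effects which can be followed in detail [1]. In the Marinari-Parisi model [2] it breaks supersymmetry. This has been studied in the sector without fermions, and in Dabholkar's truncation [3] to the eigenvalues and their superpartners, where there are two vacua. Cohn and Dykstra [4] rewrote the truncated theory in collective fields (see also [5]). They found a family of ground states with a weight $\alpha$ of eigenvalue density in a second well, but could fix neither $\alpha$ nor the size of the instanton which changes it.

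Less is known about the full theory. Ferretti [6] eliminated the angular variables without truncating, and left open the sectors with two or more fermions. The recent bootstrap of the model [7] gives numerical lower bounds on the large $N$ energy, which stay at zero beyond the expected critical coupling. To our knowledge it has not been shown that the vacuum energy of the truncation is that of the whole model.

In this paper we settle the vacuum structure at finite $N$ and arbitrary coupling. The Hamiltonian conserves a Young diagram built from the fermions. We show that each of the $2^N$ self-conjugate diagrams carries a copy of the entire bosonic spectrum (section 3). Each supports exactly one vacuum, and no other diagram supports any (section 4). The parameter $\alpha$ is then the number of diagonal boxes, and the instanton moves one eigenvalue (section 5).

## 2. The Untruncated Supermatrix Model

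By a shift and a rescaling, any cubic superpotential takes the form

$$W(x)=\tfrac13x^3-ax,\qquad a\in\mathbb R. \tag{2.1}$$

The choice $\frac12(gx-\frac13x^3)$ of [4] corresponds to $a=g(N/2)^{2/3}$, with the sign of $x$ reversed.

States are square integrable differential forms on the space of hermitian $N\times N$ matrices $M$, with metric ${\rm Tr}\,dM^2$. The $dM_{ij}$ create fermions, and the degree of a form is the fermion number $F$. With $w={\rm Tr}\,W(M)$, the supercharge is $Q=e^{-w}d\,e^{w}$ [8] and

$$H=\tfrac12\{Q,Q^\dagger\}=-\tfrac12\nabla^2+U(M)+H_F(M),\qquad U=\tfrac12{\rm Tr}(M^2-a)^2-N\,{\rm Tr}\,M. \tag{2.2}$$

The Yukawa term $H_F$ is the Hessian of $w$. It acts on the fermions as the derivation $dM\to M\,dM+dM\,M$. Since $U$ is quartic and $H_F$ is linear, the spectrum is discrete, $e^{-tH}$ has finite trace, and the eigenfunctions are smooth and rapidly decreasing. We impose no singlet condition. The model with an ordinary Gauss law is obtained by keeping the $U(N)$ invariant states.

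The substitutions $dM\to g\,dM\,h$ give two commuting actions of $GL(N)$ on the fermionic Fock space. By the skew Cauchy decomposition [9], this space is the orthogonal sum

$$\bigoplus_{\lambda}{\rm Hom}(V_\lambda,V_{\lambda'}). \tag{2.3}$$

Here $\lambda$ runs over the Young diagrams fitting in an $N\times N$ square, and $\lambda'$ is the transposed diagram. The space $V_\lambda$ carries the irreducible representation $\rho_\lambda$, of dimension $d_\lambda$, with unit highest weight vector $v_\lambda$. A state in the summand $\lambda$ has $F=|\lambda|$, the number of boxes. The substitution acts on it by $\Psi\to\rho_{\lambda'}(h)\Psi\rho_\lambda(g)$, and we normalize so that $|\Psi|^2={\rm Tr}\,\Psi^\dagger\Psi$.

For a cubic superpotential $H_F$ generates such a substitution, so $\lambda$ is conserved. Writing $\dot\rho$ for the Lie algebra representation, the Hamiltonian in the sector $\lambda$ is

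$$H_\lambda\Psi=\left(-\tfrac12\nabla^2+U\right)\Psi+\dot\rho_{\lambda'}(M)\Psi+\Psi\dot\rho_\lambda(M). \tag{2.4}$$

By Pieri's rule $Q$ adds one box to $\lambda$, and $Q^\dagger$ removes one.

It is convenient to use the shifted weights

$$\ell_i=\lambda_i-i+\tfrac12,\qquad i=1,\dots,N. \tag{2.5}$$

The numbers $\ell_i(\lambda)$ and $-\ell_i(\lambda')$ together run once through the half-odd integers between $-N$ and $N$ ([9], I.(1.7)). Thus $\lambda=\lambda'$ exactly when the $\ell_i$ are, up to order,

$$\pm\tfrac12,\ \pm\tfrac32,\ \dots,\ \pm(N-\tfrac12), \tag{2.6}$$

and each choice of signs occurs once. The empty diagram has all signs negative. Let $\alpha(\lambda)$ be the number of positive signs, which is the number of diagonal boxes. A positive $\ell_i$ corresponds to a hook of $2\ell_i$ boxes, so

$$\sum_{\lambda=\lambda'}q^{|\lambda|}z^{\alpha(\lambda)}=\prod_{j=1}^N\left(1+z\,q^{2j-1}\right). \tag{2.7}$$

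The sector $\lambda=\emptyset$ is the one considered in [2]. Its ground state is positive and unique, and hence a singlet. Absorbing a Vandermonde determinant [10] gives its energy as

$$E_0=\epsilon_0+\dots+\epsilon_{N-1}, \tag{2.8}$$

where $\epsilon_0<\epsilon_1<\dots$ are the levels of

$$h=-\tfrac12\partial_x^2+\tfrac12(x^2-a)^2-Nx. \tag{2.9}$$

We have $E_0>0$, since the only solution of $Q\Psi=0$ without fermions is $e^{-w}$, which is not normalizable.

## 3. An Identity for the Propagator

The Feynman-Kac formula for matrix valued potentials [11] reads

$$(e^{-tH_\lambda}\Psi)(M)=\mathbb E_M\!\left[e^{-\int_0^tU(X_s)ds}\,\rho_{\lambda'}(J_t)^\dagger\,\Psi(X_t)\,\rho_\lambda(J_t)\right]. \tag{3.1}$$

Here $X_s$ is a hermitian Brownian motion starting at $M$, and $\dot J_s=-X_sJ_s$ with $J_0=1$. Because $\|J_t\|\le\exp\int\|X_s\|ds$, the weight in (3.1) is bounded. For eigenfunctions the formula therefore holds at every point.

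For the rest of this section let $\lambda=\lambda'$. Then (3.1) preserves the cone of positive semidefinite $\Psi$. By monotone convergence it extends to all measurable functions in this cone. Given positive definite matrices $S$ and $T$, introduce the non-normalizable states

$$f_S=e^{-w+{\rm Tr}\,SM}\rho_\lambda(S),\qquad g_T=d_\lambda^{-1}\,e^{\,w-{\rm Tr}\,TM}\rho_\lambda(T^{-1}), \tag{3.2}$$

and the amplitude $Z_\lambda(t;T,S)=\langle g_T,e^{-tH_\lambda}f_S\rangle$. We will show that $Z_\lambda$ does not depend on $\lambda$. All integrands are nonnegative, so integrations may be interchanged freely. Finiteness is checked afterwards.

First pass to the Langevin equation

$$dM_s=(a-M_s^2)\,ds+d\beta_s, \tag{3.3}$$

where $\beta$ is a hermitian Brownian motion. Its solutions can blow up, at a time $\zeta$. Apply Girsanov's theorem up to the exit from a large ball, and let the radius tend to infinity. This shows that the paths with $\zeta>t$ have density $\exp\big(w(X_0)-w(X_t)-\int_0^tU\big)$ with respect to Wiener measure. Hence

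$$Z_\lambda=\mathbb E\int_{\zeta>t}dM_0\ e^{{\rm Tr}\,SM_t-{\rm Tr}\,TM_0}\ d_\lambda^{-1}\,{\rm Tr}\,\rho_\lambda\!\left(T^{-1}J_t^\dagger SJ_t\right), \tag{3.4}$$

where now $\dot J_s=-M_sJ_s$ and the expectation is over $\beta$.

At fixed $\beta$, (3.3) is a Riccati equation, and its dependence on $M_0$ can be found exactly. If no solution survives to time $t$, the inner integral in (3.4) vanishes for all $\lambda$. Otherwise pick a surviving solution $M^*$, with associated $J^*$, and set

$$M_s=M_s^*+J_s^*K_sJ_s^{*\dagger},\qquad \Gamma_s=\int_0^sJ_r^{*\dagger}J_r^*\,dr .$$

The noise cancels, leaving $\dot K=-K\dot\Gamma K$. Differentiation verifies that

$$K_s=(1+K_0\Gamma_s)^{-1}K_0,\qquad J_s=J_s^*(1+K_0\Gamma_s)^{-1}.$$

Since $(1+K_0\Gamma_s)^{-1}=1-K_s\Gamma_s$, the solution blows up exactly when $K_0+\Gamma_s^{-1}$ first becomes singular. This matrix decreases from $+\infty$ as $s$ grows. Survival is therefore equivalent to $Y\equiv K_0+\Gamma_t^{-1}>0$, and in that case

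$$M_0=A+Y,\qquad M_t=C-BY^{-1}B^\dagger,\qquad J_t=BY^{-1}. \tag{3.5}$$

The matrices $A=M_0^*-\Gamma_t^{-1}$, $B=J_t^*\Gamma_t^{-1}$ and $C=M_t^*+J_t^*\Gamma_t^{-1}J_t^{*\dagger}$ do not depend on $Y$, and $B$ is invertible.

After the rescaling $Y\to T^{-1/2}YT^{-1/2}$, the inner integral in (3.4) becomes

$$e^{{\rm Tr}\,SC-{\rm Tr}\,TA}\,(\det T)^{-N}\,I_\lambda(S^{1/2}BT^{1/2}),$$

where

$$I_\lambda(B)=\int_{Y>0}dY\,e^{-{\rm Tr}\,Y-{\rm Tr}\,BY^{-1}B^\dagger}\,\Phi_\lambda(BY^{-1}),\qquad \Phi_\lambda(J)=d_\lambda^{-1}\,{\rm Tr}\,\rho_\lambda(J^\dagger J). \tag{3.6}$$

All the dependence on $\lambda$ is now in a finite dimensional integral.

To exhibit the symmetry of (3.6) we continue it to real $\lambda_i$. Any invertible $J$ can be written as $kb$, with $k$ unitary and $b$ upper triangular with positive diagonal. Put $b^\lambda=\prod_ib_{ii}^{\lambda_i}$ and $p_\lambda(J)=b^{2\lambda}$. For a Young diagram $p_\lambda(J)=|\rho_\lambda(J)v_\lambda|^2$, and Schur's lemma gives

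$$\Phi_\lambda(J)=\int_{U(N)}dk\ p_\lambda(Jk). \tag{3.7}$$

We take this as the definition for all $\lambda\in\mathbb R^N$. If $z_i$ are the eigenvalues of $J^\dagger J$, the Gelfand-Naimark formula [12] states that

$$\Phi_\lambda(J)=\Big(\prod_{j<N}j!\Big)\,\frac{\det\big(z_i^{\,\ell_j+N-1/2}\big)}{\prod_{i<j}(z_i-z_j)(\ell_i-\ell_j)},$$

with coincident arguments understood as limits. So $I_\lambda$ is symmetric under permutations of the $\ell_i$.

It is also even in $\ell_1$. To see this, insert (3.7) in (3.6) and substitute $Y\to kYk^\dagger$, which absorbs $k$ into $B$. It is then enough to treat (3.6) with $p_\lambda$ in place of $\Phi_\lambda$, for arbitrary invertible $B$. Split off the first row and column:

$$Y=\begin{pmatrix}y+q^\dagger Y_2^{-1}q&q^\dagger\\ q&Y_2\end{pmatrix},\qquad Y^{-1}=\begin{pmatrix}0&0\\0&Y_2^{-1}\end{pmatrix}+\frac{\xi\xi^\dagger}{y},\qquad \xi=\begin{pmatrix}1\\-Y_2^{-1}q\end{pmatrix}.$$

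The domain is $y>0$, $Y_2>0$, and $dY=dy\,dq\,dY_2$. The first column of $BY^{-1}$ is $B\xi/y$. The other columns depend on $y$ only through multiples of $B\xi$. Hence $b_{11}=\sigma/y$ with $\sigma=|B\xi|$, while the remaining $b_{ii}$ are independent of $y$. All the dependence on $y$ and on $\lambda_1$ is contained in

$$\int_0^\infty dy\ e^{-y-\sigma^2/y}\,(\sigma/y)^{2\lambda_1}=\sigma\int_{-\infty}^\infty ds\ e^{-2\sigma\cosh s-2\ell_1s}, \tag{3.8}$$

which is even in $\ell_1$.

Thus $I_\lambda$ is invariant under all signed permutations of the $\ell_i$. By (2.6), the self-conjugate diagrams lie in a single orbit. We conclude that

$$Z_\lambda(t;T,S)=Z_\emptyset(t;T,S)\qquad\text{for all }\lambda=\lambda',\ \ t>0,\ \ S,T>0. \tag{3.9}$$

To turn (3.9) into a statement about spectra, we need the overlaps of (3.2) with eigenfunctions to converge. This follows from a decay estimate of Agmon type [13]. Let $x_i$ be the eigenvalues of $M$, and fix $\varepsilon>0$. We claim that every normalized eigenfunction of energy $E$ obeys

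$$\Big\|\exp\Big(\sum_i\big[W(|x_i|)-\varepsilon|x_i|\big]\Big)\Psi\Big\|\le c\,e^{cE^{3/4}}. \tag{3.10}$$

Here and in the proof, $c$ denotes constants independent of $E$.

For some $c_0$ we have $U+H_F\ge\sum_i[\frac12(x_i^2-a)^2-c_0|x_i|]$. Define a continuous function $\theta$ by $\theta(r)=0$ for $r\le R$ and

$$\theta'(r)=r^2-a-\varepsilon-\frac{R^4}{2r^2}\qquad(r>R).$$

For $R$ large and $r>R$, we have $\theta'\ge0$ and $r^2-a\ge r^2/2$. Therefore

$$\eta(r)\equiv\tfrac12(r^2-a)^2-\tfrac12\theta'(r)^2-c_0r\ \ge\ \tfrac14\varepsilon r^2+\tfrac18R^4-c_0r\ \ge\ \tfrac18R^4-c .$$

For $r\le R$ we have $\eta\ge-c$. Choose $R=R_0+(8E)^{1/4}$, with $R_0$ a large constant. Then $\sum_i\eta(|x_i|)-E\ge1$ as soon as one $|x_i|$ exceeds $R$.

Let $\Theta=\sum_i\theta(|x_i|)$, so that $|\nabla\Theta|^2=\sum_i\theta'(|x_i|)^2$. Integration by parts gives

$$\big\langle e^\Theta\Psi,\,\big(H-E-\tfrac12|\nabla\Theta|^2\big)e^\Theta\Psi\big\rangle=0 .$$

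We use this with $\min(\Theta,m)$ in place of $\Theta$, drop the kinetic term, and let $m\to\infty$. Since $\Theta=0$ when all $|x_i|\le R$, the result is $\|e^\Theta\Psi\|^2\le c+E$. Finally $\theta(r)\ge W(r)-\varepsilon r-cR^3$, which proves (3.10).

Now take $2\varepsilon$ to be the smallest of the eigenvalues of $S$ and $T$. Both $|f_S|$ and $|g_T|$ are bounded by a constant times $\exp\sum_i[W(|x_i|)-2\varepsilon|x_i|]$. By (3.10) and the Schwarz inequality, their overlaps with $\Psi$ converge absolutely and are $O(e^{cE^{3/4}})$.

Cut off $f_S$ and $g_T$ outside a ball, apply the spectral theorem, and remove the cutoff. The amplitude converges monotonically, and the sum over levels by dominated convergence. We obtain the absolutely convergent series

$$Z_\lambda=\sum_Ee^{-tE}\,G_\lambda(E;T,S),\qquad G_\lambda(E;T,S)=\sum_n\langle g_T,\Psi_n\rangle\langle\Psi_n,f_S\rangle, \tag{3.11}$$

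where the $\Psi_n$ are an orthonormal basis of the eigenspace of $H_\lambda$ at energy $E$. Since (3.9) holds for all $t>0$,

$$G_\lambda(E;T,S)=G_\emptyset(E;T,S)\qquad\text{for every }E. \tag{3.12}$$

Let $L_\lambda$ be the space of functions $S\mapsto\langle\Psi,f_S\rangle$, as $\Psi$ runs over this eigenspace. The map from the eigenspace onto $L_\lambda$ commutes with $U(N)$, which acts on $S$ by conjugation.

For $\lambda=\emptyset$ the overlaps with $f_S$ and $g_T$ are Laplace transforms on an open set, and each determines $\Psi$. So $L_\emptyset$ is a faithful copy of the bosonic eigenspace, and it is spanned by the functions $G_\emptyset(E;T,\cdot)$ as $T$ varies. Then (3.12) gives $L_\emptyset\subset L_\lambda$. By complete reducibility we have our first result.

**(A)** *For every self-conjugate $\lambda$, each eigenspace of $H_\emptyset$ occurs, as a representation of $U(N)$, inside the eigenspace of $H_\lambda$ with the same energy.*

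In particular every free fermion level occurs at least $2^N$ times among the singlets.

## 4. Ground States of the Full Theory

Consider first a self-conjugate sector. We use the Perron-Frobenius argument for a cone of positive matrices, as in [14].

Since $H_\lambda$ commutes with $\Psi\to\Psi^\dagger$, its ground states are spanned by hermitian ones. Split such a state pointwise into positive and negative parts, $\Psi=\Psi_+-\Psi_-$, with $\Psi_+\Psi_-=0$. By (3.1), $\langle\Psi_+,e^{-tH_\lambda}\Psi_-\rangle\ge0$. So $\Psi_++\Psi_-$, which has the same norm as $\Psi$, gives at least as large an expectation value of $e^{-tH_\lambda}$. It too is a ground state, and hence each of $\Psi_\pm$ is a ground state or zero.

Next, a nonzero positive semidefinite ground state is positive definite everywhere. Suppose instead that $\Psi(M_0)v=0$ for some $M_0$ and some $v\ne0$. Then (3.1) forces $\Psi(X_t)\rho_\lambda(J_t)v=0$ for almost every path from $M_0$. By continuity and the full support of Wiener measure, this holds for every continuous path. Approximating piecewise constant paths with an arbitrary endpoint $M$, we find

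$$\Psi(M)\,\rho_\lambda(e^{X_1}\cdots e^{X_m})\,v=0$$

for all hermitian $M,X_1,\dots,X_m$. The span of the vectors $\rho_\lambda(e^{X_1}\cdots e^{X_m})v$ is invariant under $gl(N)$, so it is all of $V_\lambda$. Thus $\Psi=0$, a contradiction.

It follows that one of $\Psi_\pm$ vanishes, and every hermitian ground state is definite. No two such states can be orthogonal. So $H_\lambda$ has a unique normalized positive definite ground state $\Psi_\lambda$. It is a singlet, because $U(N)$ preserves positivity.

The overlaps of $\Psi_\lambda$ with $f_S$ and $g_T$ are strictly positive. Its energy is therefore the lowest $E$ for which $G_\lambda\ne0$. By (3.12), this energy is $E_0$.

It remains to exclude the sectors with $\lambda\ne\lambda'$. Here we compare with the union and intersection of the two diagrams,

$$\mu=\lambda\cup\lambda',\qquad\nu=\lambda\cap\lambda' .$$

Both are self-conjugate, and they satisfy

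$$\mu_i+\nu_i=\lambda_i+\lambda'_i,\qquad|\mu|>|\nu| . \tag{4.1}$$

To any state in a sector $\lambda$ associate the scalar function

$$\tilde\Psi(M,k)=\big\langle\rho_{\lambda'}(k)v_{\lambda'},\,\Psi(M)\,\rho_\lambda(k)v_\lambda\big\rangle,\qquad k\in U(N).$$

This vanishes identically only if $\Psi$ does. Indeed, if $\tilde\Psi=0$, the decomposition $g=kb$ shows that $\langle\rho_{\lambda'}(g)v_{\lambda'},\Psi\rho_\lambda(h)v_\lambda\rangle$ vanishes for $g=h\in GL(N)$. It is antiholomorphic in $g$ and holomorphic in $h$, so it vanishes for all $g$ and $h$. Irreducibility then gives $\Psi=0$.

Write $J_tk=k_tb_t$ as before. For an eigenfunction of energy $E$, (3.1) becomes

$$P_t\tilde\Psi=e^{-tE}\tilde\Psi,\qquad (P_tu)(M,k)\equiv\mathbb E_M\!\left[e^{-\int_0^tU}\,b_t^{\lambda+\lambda'}\,u(X_t,k_t)\right]. \tag{4.2}$$

The strictly positive functions $\tilde\Psi_\mu$ and $\tilde\Psi_\nu$ obey the same equation at energy $E_0$, with exponents $2\mu$ and $2\nu$. Put $u=(\tilde\Psi_\mu\tilde\Psi_\nu)^{1/2}$. By (4.1) and the Schwarz inequality,

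$$P_tu<e^{-tE_0}u\qquad\text{at every point, for }t>0. \tag{4.3}$$

To check that the inequality is strict, note that equality would make the continuous functional $b_t^{2\mu-2\nu}\,(\tilde\Psi_\mu/\tilde\Psi_\nu)(X_t,k_t)$ independent of the path. Add $\kappa(s)\mathbf 1$ to the path, with $\kappa(0)=\kappa(t)=0$. This leaves $X_t$ and $k_t$ unchanged, but multiplies the functional by $\exp\big(-2(|\mu|-|\nu|)\int\kappa\big)$. So the functional is not constant.

Suppose now that $H_\lambda$ has an eigenfunction $\Psi$ with $E\le E_0$. Set

$$\Omega_t=e^{tE-\int_0^tU}\,b_t^{\lambda+\lambda'} .$$

By (4.2) and (4.3), $\Omega_t\tilde\Psi(X_t,k_t)$ is a martingale and $\Omega_tu(X_t,k_t)$ is a positive supermartingale.

Choose a closed ball $\mathcal B$ outside which $U-2|\lambda|\,\|M\|\ge E_0+1$. Since $b_t^{\lambda+\lambda'}\le\|J_t\|^{2|\lambda|}$, we have $\Omega_t\le e^{-t}$ until the path enters $\mathcal B$. Let $r$ be the maximum of $|\tilde\Psi|/u$ on the compact set $\mathcal B\times U(N)$. Stopping at the earlier of $t$ and the entrance time gives

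$$|\tilde\Psi|\le r\,u+e^{-t}\sup|\tilde\Psi| .$$

Letting $t\to\infty$, we find $|\tilde\Psi|\le ru$ everywhere, and in particular $r>0$. At a point where the maximum is attained,

$$ru=|\tilde\Psi|\le e^{tE}P_t|\tilde\Psi|\le r\,e^{tE_0}P_tu<ru,$$

which is impossible. This completes the classification.

**(B)** *For every $N$ and every real $a$, the lowest energy of the full Hamiltonian (2.2) is $E_0$, given by (2.8). The ground state space has dimension $2^N$. It is spanned by the singlets $\Psi_\lambda$, one for each self-conjugate diagram.*

The fermion numbers of the vacua are read off from (2.7), and $\binom N\alpha$ of them have a given $\alpha$. As all are singlets, the gauged and ungauged models have the same vacua.

The truncation of [3] keeps the states in which, at diagonal $M$, only diagonal fermions are excited. It contains $\Psi_\emptyset$ and $Q\Psi_\emptyset$, and no further ground state. Indeed, every self-conjugate diagram with more than one box contains the box $(1,2)$. The state $\bigwedge_{(i,j)\in\lambda}dM_{ij}$ is the highest weight vector of the summand $\lambda$ in (2.3), and it contains $dM_{12}$. The component of $\Psi_\lambda$ along it is $\langle v_\lambda,\Psi_\lambda v_\lambda\rangle\ne0$, and no other sector can cancel this. So the truncation gives the correct vacuum energy, but misses $2^N-2$ of the vacua.

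## 5. Supersymmetry Breaking

The supercharges preserve the ground state space and change $\lambda$ by one box. Two self-conjugate diagrams which differ by one box differ by a diagonal box. Adding such a box changes the entry $-\frac12$ in (2.6) to $+\frac12$.

If $\lambda$ has the entry $-\frac12$, no diagonal box can be removed, and so $Q^\dagger\Psi_\lambda=0$. Then $\|Q\Psi_\lambda\|^2=2E_0$. Up to a phase,

$$Q\Psi_\lambda=\sqrt{2E_0}\ \Psi_{\lambda+\square},\qquad\alpha(\lambda+\square)=\alpha(\lambda)+1. \tag{5.1}$$

These and their adjoints are the only nonzero matrix elements of the supercharges between vacua.

We next identify $\alpha$ with the parameter of [4]. Fix $N$ and take the weak coupling limit $a\to\infty$. The superpotential has its minimum at $\sqrt a$ and its maximum at $-\sqrt a$. Use the lowest $N$ oscillator states about $\sqrt a$ as trial states in (2.9). The leading terms $2\sqrt a\,(n+\frac12)-N\sqrt a$ sum to zero and the odd terms average to zero, so $E_0=O(1/a)$.

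For a lower bound, order the eigenvalues as $x_1<\dots<x_N$. The least eigenvalue of $\dot\rho_\lambda(M)$ is $\sum_i\lambda_ix_i$, and $|\nabla\Psi_\lambda|\ge\big|\nabla|\Psi_\lambda|\big|$. Let $\psi$ be the normalized product of $|\Psi_\lambda|$ and the Vandermonde determinant. It vanishes when two eigenvalues meet, and

$$E_0\ge\int d^Nx\,\sum_i\Big(\tfrac12(\partial_i\psi)^2+\big[\tfrac12(x_i^2-a)^2+(2\lambda_i-N)x_i\big]\psi^2\Big). \tag{5.2}$$

In each variable insert a smooth partition $\chi_-^2+\chi_+^2+\chi_0^2=1$. Here $\chi_\pm$ is supported within distance $1$ of $\pm\sqrt a$, and equals one within distance $\frac12$. By the standard localization formula [15], this changes (5.2) by $O(1)$. On any piece containing a factor $\chi_0$, the potential is at least $c\,a$ with $c>0$.

On the piece with $n$ eigenvalues near $-\sqrt a$ and $N-n$ near $\sqrt a$, the quartic term is bounded below by an oscillator potential of frequency $2\sqrt a-1$ in each well. Fermi statistics then gives an energy of at least $\sqrt a\,[n^2+(N-n)^2]-O(1)$. Adding the linear terms, the energy of this piece per unit norm is at least $2\sqrt a\,e(n)-O(1)$, where

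$$e(n)=n^2-\sum_{i\le n}\lambda_i+\sum_{i>n}\lambda_i .$$

For self-conjugate $\lambda$, as many boxes lie to the right of the diagonal $\alpha\times\alpha$ square as below it, so $e(\alpha)=0$. Also $e(n)-e(n-1)=-2\ell_n$, so $e(n)\ge1$ for $n\ne\alpha$. Comparing with $E_0=O(1/a)$, the pieces other than $n=\alpha$ have total squared norm $O(a^{-1/2})$. We have therefore shown the following.

**(C)** *The vacua form $2^{N-1}$ doublets related by (5.1). As $a\to\infty$ at fixed $N$, with probability $1-O(a^{-1/2})$ the state $\Psi_\lambda$ has exactly $\alpha(\lambda)$ eigenvalues within unit distance of the maximum of $W$, and the rest within unit distance of the minimum.*

So the family of ground states proposed in [4] has an exact counterpart in the untruncated theory, where $\alpha$ takes every integer value from $0$ to $N$. Within the truncation only $\alpha=0$ and $\alpha=1$ occur, in agreement with [3]. The supersymmetry breaking instanton moves a single eigenvalue. Its amplitude $\sqrt{2E_0}$ is exactly independent of how many eigenvalues have already crossed.

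The vacua can also be told apart by a bosonic observable at any coupling. In an eigenstate, the derivative of $H$ under $M\to M+s\mathbf 1$ has zero expectation value. This gives

$$\big\langle{\rm Tr}\,(M^3-aM)\big\rangle_\lambda=\tfrac12N^2-|\lambda| . \tag{5.3}$$

Finally consider large $N$, with $a=\gamma N^{2/3}$ and $x=N^{1/3}y$. Then $h=N^{4/3}\big[-\partial_y^2/2N^2+v(y)\big]$, where $v=\frac12(y^2-\gamma)^2-y$. By (B) and Weyl's law, the minimum of the energy over all states of the model satisfies

$$\lim_{N\to\infty}\frac{\inf{\rm spec}\,H}{N^{7/3}}=\int dy\,\Big(\frac{\pi^2}{6}\phi^3+v\phi\Big),\qquad\phi=\frac1\pi\sqrt{2(e_F-v)_+}, \tag{5.4}$$

with $e_F$ fixed by $\int\phi=1$. The right hand side is the bosonic energy computed in [2]. It vanishes for $\gamma^3\ge27/16$ and is positive otherwise. What is new is that no sector, including those with $F$ of order $N^2$, lies below it.

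This bears on the bootstrap of [7]. There the lower bound on the energy leaves zero only at $\sqrt2$ times the critical cubic coupling, and the authors attribute the discrepancy to truncation error. A lower vacuum at large fermion number would have been another explanation, and (5.4) rules it out. Setting $\gamma=0$ in (5.4) also gives the exact strong coupling coefficient which they bound.

## 6. Discussion

The cubic Marinari-Parisi model thus has $2^N$ exactly degenerate vacua, where broken supersymmetry requires only two. At $z=1$ the generating function (2.7) is the Poincaré polynomial of $U(N)$. For $a>0$ the classical vacua $M^2=a$ form a union of Grassmannians, whose total cohomology has dimension $2^N$, as in Frankel's Morse theory on $U(N)$ [16]. In the spirit of [8], this suggests $2^N$ approximate vacua at weak coupling. It does not explain why tunneling lifts them all equally, or why they persist at $a<0$, where there are no classical zero energy configurations.

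Both facts come from the symmetry of (3.6). The signed permutations form the Weyl group of $U(N,N)$, which acts on Riccati equations by fractional linear maps. The step (3.8) is a rank one reduction of the kind used for spherical functions and Bessel functions of matrix argument [12,17]. The closest earlier result we know is Vanneste's reflection symmetry of the generalized Lyapunov exponent for products of symplectic matrices [18]. The matrix diffusion (3.3) has been studied in [19,20], with the eigenvalues reinjected after each blow up.

The argument uses the linearity of the Yukawa term, and says nothing about superpotentials of higher degree. We have also not constructed operators which realize (A). It would be interesting to know whether they form an algebra of $N$ fermionic zero modes, with charges $1,3,\dots,2N-1$ as (2.7) suggests.

The eigenvalue picture in (C) was derived at fixed $N$. The large $N$ densities of the new vacua, and their double scaling limits, remain to be found. By (5.3), they differ from the usual density at leading order when $|\lambda|$ is of order $N^2$. A collective field theory for them must include the off-diagonal fermions. The two gaugings considered in [21] for the two-dimensional superstring, one keeping these fermions and one removing them, give $2^N$ and two vacua respectively. A spacetime interpretation should be able to distinguish between them.
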